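\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\numberwithin{equation}{section}

\newcommand\hyps{\mathbb{H}^3}
\newcommand\bR{\mathbb{R}}
\newcommand\cE{\mathcal{E}}
\newcommand\II{\mathrm{II}}
\DeclareMathOperator\Area{Area}
\DeclareMathOperator\Vol{Vol}
\DeclareMathOperator\Per{Per}
\DeclareMathOperator\Hess{Hess}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\inj{inj}
\DeclareMathOperator\CC{CC}

\begin{document}

\title[Almost mean-convex exhaustions and tameness]
{Almost mean-convex exhaustions and the tameness of hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a complete hyperbolic $3$-manifold $M$ with
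finitely generated fundamental group and no parabolics is tame.
Minimizing area plus volume gives an exhaustion of $M$ by compact domains
whose boundaries have mean curvature at least $-1$. An explicit conformal
factor makes each domain complete and negatively curved. In the cover
corresponding to a compact core, the convex hull of a closed geodesic is
compact and has bounded boundary area. A second minimization then gives
embedded surfaces of bounded genus exiting each geometrically infinite
end, and those of least genus are eventually parallel. The proof uses no
end reductions, no hyperbolization theorem and no earlier tameness criterion.
\end{abstract}

\maketitle

\tableofcontents

Agol \cite{Agol} and Calegari and Gabai \cite{CG} proved Marden's tameness
conjecture \cite{Marden} by working in the complement of closed geodesics.
Bonahon \cite{Bonahon} had settled the freely indecomposable case. The
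shortest proof we know is that of Soma \cite{Soma}; a full account built
on these three proofs is given by Bowditch \cite{BowNotes}. Soma's argument
perturbs the metric so that a sequence of exiting geodesics becomes a link,
and wraps surfaces around this link in a branched cover. It calls on three
substantial theories. The first is that of end reductions \cite{BT,Myers}.
The second is the tameness of covers of compact Haken manifolds, which rests
on Thurston's hyperbolization theorem \cite{Canary}. The third is a
criterion that passes from exiting singular surfaces to a product structure
\cite{Souto,CG}. None of these is needed here.

The closest earlier work is that of Choi \cite{Choi}. His plan is to make
the members of an exhaustion negatively curved, to pass to the covers given
by a core, and to take convex hulls there. We follow this plan. He asks for
saddle-shaped boundaries, which he constructs by a long sequence of PL
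isotopies in the complement of closed geodesics. Our point of departure is
that a much weaker condition is enough: the boundary may be somewhat
concave, as long as its mean curvature is at least $-1$. Domains of this
kind exist around every compact set, with no topological preparation.

Several other ideas are borrowed. Agol already approximated $M$ by
negatively curved manifolds and bounded the area of their convex core
boundaries by an argument of Kleiner \cite{Kleiner}; we give a version of
that argument in Section~\ref{sec:hulls}. Our minimizers are Gromov's
$\mu$-bubbles \cite{Gromov}, and their genus is controlled by the second
variation, as in Schoen and Yau \cite{SY}. The use of a compressing curve
to pull a surface back to a fixed compact set comes from Canary
\cite{Canary} and Souto \cite{Souto}, and Choi carries it out in the
complement of a core.

Throughout, $M=\hyps/\Gamma$ is a complete, orientable, noncompact
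hyperbolic $3$-manifold, and $\Gamma$ has no parabolic elements. This is
the setting of \cite{Choi}; cusps are not treated. When $\Gamma$ is
finitely generated, $M$ has a \emph{compact core} $C$, a compact
$3$-submanifold onto which it deformation retracts \cite{Scott}. Each end
$E$ faces one component $\partial_EC$ of $\partial C$.

\begin{thmA}
Let $\Gamma$ be finitely generated, $C$ a compact core and $E$ an end of
$M$. There is a sequence of disjoint closed embedded surfaces exiting $E$,
each of which separates $C$ from $E$ and has the genus of $\partial_EC$.
Consecutive surfaces of the sequence bound product regions.
\end{thmA}

\begin{thmB}
If $\Gamma$ is finitely generated, then $M$ is homeomorphic to the
interior of a compact $3$-manifold.
\end{thmB}

Part 1 constructs the exhaustion and its negatively curved metrics.
Part 2 shows that compact sets inside the convex core can be enclosed with
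bounded area. Part 3 deduces Theorems A and B.

Besides Scott's theorem and textbook geometry and topology, we quote four
results, each stated where it is used. They are the existence and interior
regularity of perimeter minimizers, the Anderson--Bowditch bound on convex
hulls, Ahlfors' finiteness theorem, and the finite index theorem for
$I$-bundles. Bonahon's theorem is not assumed.

\part{Almost mean-convex hulls of compact sets}

\section{Introduction to Part 1}

Write $g$ for the hyperbolic metric. A \emph{domain} is a connected
$3$-submanifold $W$ of $M$, closed as a subset, whose boundary is smooth,
compact and nonempty. Its interior is $W^o$. The \emph{mean curvature} $H$
of $\partial W$ is the sum of the principal curvatures for the outward
normal, with the sign that makes it positive for a round ball.
Finite generation plays no role in this part.

\begin{thmC}
Every compact subset of $M$ lies in the interior of a compact domain whose
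boundary satisfies $H\ge-1$.
\end{thmC}

\begin{corD}
Every compact set $K\subset M$ lies in the interior of a compact domain $W$
such that $W^o$ has a complete metric $g'\ge g$ which equals $g$ near $K$,
and whose sectional curvature is bounded below and at most $-1/8$.
\end{corD}

\section{Preliminaries}

\subsection{A height function}

The next two lemmas take the place of the usual bounded diameter lemma.

\begin{lem}\label{lem:height}
There are $r\in(0,1]$ and a smooth proper function $\rho:M\to[0,\infty)$
with $|\nabla\rho|\le1$ such that the injectivity radius satisfies
$\inj\ge r$ wherever $\nabla\rho\ne0$.
\end{lem}

\begin{proof}
There are no parabolics, so by the Margulis lemma we can choose $r$ such
that the components of $\{\inj\le2r\}$ are compact and form a locally
finite family. If we add to a compact set the components it meets, we get a
compact set whose frontier lies in $\{\inj\ge2r\}$. Exhaust $M$ by such
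sets $K_j$, with $K_{j+1}$ containing the $1$-neighborhood of $K_j$. Choose
smooth functions $\rho_j:M\to[0,r/2]$ with $|\nabla\rho_j|\le1$, equal to
$0$ on $K_j$ and to $r/2$ outside its $r$-neighborhood. Since $\inj$ is
$1$-Lipschitz, $\rho=\sum_j\rho_j$ has the required properties.
\end{proof}

We fix $r$ and $\rho$ for the rest of the paper.

\begin{lem}\label{lem:gap}
For each $B\ge0$ there is $L(B)>0$ with the following property. Let $I$ be
an open interval of length $L(B)$ and $\Omega\subset M$ an open set. Suppose
that $\partial\Omega\cap\rho^{-1}(I)$ is a smooth surface with $|H|\le1$,
and that
\[
\Area\bigl(\partial\Omega\cap\rho^{-1}(I)\bigr)
+\Vol\bigl(\Omega\cap\rho^{-1}(I)\bigr)\le B.
\]
Then $\rho^{-1}(t)$ misses $\overline\Omega$ for some $t\in I$.
\end{lem}

\begin{proof}
By the monotonicity formula \cite[\S17]{Simon}, there is $a>0$ such that a
properly embedded surface with $|H|\le1$ through the center of a hyperbolic
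ball of radius $r/2$ has area at least $a$. Take $a$ smaller than the volume
of this ball. Fix an integer $n>B/a$ and put $L(B)=3(n+1)$.

Choose regular values $t_1,\dots,t_n\in I$ of $\rho$, more than $2$ away from
each other and from the ends of $I$. Suppose that each $\rho^{-1}(t_k)$
contains a point $x_k\in\overline\Omega$. The balls $B(x_k,r)$ are embedded,
disjoint and contained in $\rho^{-1}(I)$. The ball $B(x_k,r/2)$ either lies
in $\Omega$ or meets $\partial\Omega$. In both cases $B(x_k,r)$ contributes
at least $a$ to the sum above. Hence $na\le B$, a contradiction.
\end{proof}

\subsection{Bubbles}

Let $\Per(\Omega;G)$ be the perimeter of a measurable set $\Omega$ in an
open set $G$, and let $\Per(\Omega)=\Per(\Omega;M)$. The perimeter of a
compact set is at most the two-dimensional Hausdorff measure of its
frontier. For this and the other basic properties of perimeter, see
\cite[Chapter 3]{AFP}.

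Let $G\subset M$ be open and bounded, and let $h$ be a smooth function on
$M$. By compactness and lower semicontinuity, the functional
\[
\cE(\Omega)=\Per(\Omega;G)-\int_\Omega h
\]
has a minimizer among the measurable subsets of $G$. No boundary condition
is imposed. The interior regularity theorem says that, after a change on a
null set, a minimizer $\Omega$ is open and $\Sigma=G\cap\partial\Omega$ is a
smooth surface, properly embedded in $G$, with $\Omega$ on exactly one side
\cite[Corollaries 3.7, 3.8]{Morgan}, \cite[Theorem 2.2]{ZZ}. In particular
$\Per(\Omega;G)=\Area(\Sigma)$. We call such an $\Omega$ an
\emph{$h$-bubble in $G$}.

The first variation gives $H=h$ on $\Sigma$. Let $S$ be a closed component
of $\Sigma$, with outward normal $\nu$ and second fundamental form $\II$. If
we move $S$ through parallel surfaces, then $H-h$ changes at the rate
$2-|\II|^2-\partial_\nu h$, because the Ricci curvature is $-2$. So the
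second variation gives
\begin{equation}\label{eq:stable}
\int_S|\II|^2\le\int_S(2-\partial_\nu h).
\end{equation}

\section{The proof of Theorem C and Corollary D}

\begin{proof}[Proof of Theorem C]
Put the given set in the interior of a compact domain $D$. Let $\xi$ be a
smooth vector field with $|\xi|\le1$ that equals the outward unit normal on
$\partial D$. Choose $t_0>\max_D\rho$ and a smooth function $h\ge-1$ with
\[
h>\dv\xi\ \text{ on }D,\qquad h=-1\ \text{ on }\{\rho\ge t_0\}.
\]
Put $B=\int_M\max(h,0)$, and let $\Omega$ be an $h$-bubble in
$G=\{\rho<t_0+L(B)\}$.

The divergence theorem gives $\Per(D)=\int_D\dv\xi$ and
$\Per(\Omega\cap D)\ge\int_{\Omega\cap D}\dv\xi$. Also
\[
\Per(\Omega\cup D;G)+\Per(\Omega\cap D)\le\Per(\Omega;G)+\Per(D).
\]
Therefore
\[
0\le\cE(\Omega\cup D)-\cE(\Omega)\le\int_{D-\Omega}(\dv\xi-h).
\]
Thus $D-\Omega$ is a null set, and so $D^o\subset\Omega$.

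Next, $\cE(\Omega)\le\cE(\emptyset)=0$ gives
$\Per(\Omega;G)+\Vol(\Omega\cap\{\rho>t_0\})\le B$. By
Lemma~\ref{lem:gap}, some level $\rho^{-1}(t)$ with $t_0<t<t_0+L(B)$ misses
$\overline\Omega$. The component of $\overline\Omega\cap\{\rho<t\}$
containing $D$ is a compact domain, and its boundary has $H=h\ge-1$.
\end{proof}

Corollary D follows from Theorem C and the next lemma, applied with a
collar that misses $K$. In Part 3 we will also apply the lemma to a
noncompact domain. It is a smooth relative of the curvature bound of
Alexander, Berg and Bishop for manifolds with boundary \cite{ABB}.

\begin{lem}\label{lem:collar}
Let $W$ be a domain with $H\ge-1$ on $\partial W$. For every sufficiently
thin collar of $\partial W$, there is a complete metric $g'\ge g$ on $W^o$
which equals $g$ off the collar, and whose sectional curvature is bounded
below and at most $-1/8$.
\end{lem}

\begin{proof}
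Let $t$ be the distance to $\partial W$. On $\partial W$ we have
$\Delta t=-H\le1$. So for small $\tau\le1$, the function $t$ is smooth on
the collar $\{t\le\tau\}$ and satisfies $\Delta t\le3/2$ there. Let
$\Lambda$ bound the norm of $\Hess t$ on the collar. Choose a smooth
nonincreasing function $\beta\ge0$ on $[0,\tau]$ that vanishes near $\tau$,
scaled so that
\[
u(t)=\int_0^te^{-\Lambda s}\beta(s)\,ds
\]
satisfies $u(\tau)=1$. Then $u'\ge0$ and $u''+\Lambda u'\le0$. In
particular $u$ is concave, so $u+u'\ge u+(\tau-t)u'\ge1$.

Extend $u$ by $1$ off the collar and put $g'=u^{-2}g$. Then $g'\ge g$, and
$g'$ is complete because $u\le u'(0)\,t$. By the formula for a conformal
change, the $g'$-curvature of a tangent plane $P$ is
\[
\sec'(P)=-u^2+u\,\tr_P\Hess u-|\nabla u|^2,
\]
where the right side is computed with $g$. This expression is continuous up
to $\partial W$, so it is bounded.

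Let $n$ be a unit normal to $P$ at a point of the collar, and let
$\theta=1-\langle n,\nabla t\rangle^2$. Since $\Hess t(\nabla t,\cdot)=0$,
we have $|\Hess t(n,n)|\le\Lambda\theta$. Hence
\[
\tr_P\Hess u=u''\theta+u'\bigl(\Delta t-\Hess t(n,n)\bigr)
\le(u''+\Lambda u')\theta+\tfrac32u'\le\tfrac32u'.
\]
It follows that
\[
\sec'(P)\le-u^2+\tfrac32uu'-u'^2
=-\tfrac18(u+u')^2-\tfrac78(u-u')^2\le-\tfrac18.\qedhere
\]
\end{proof}

\part{Negatively curved covers and their convex hulls}

\section{Introduction to Part 2}

In this part $\Gamma$ is finitely generated and nonelementary, and $C$ is a
compact core. The \emph{convex core} $\CC(M)$ is the quotient by $\Gamma$ of
the convex hull of the limit set. Put
\[
A=32\pi|\chi(C)|+1.
\]

\begin{thm}\label{thm:area}
Every compact subset of the interior of $\CC(M)$ is contained in a compact
set $Z\subset M$ with $\Per(Z)\le A$.
\end{thm}

The set $Z$ will be the projection of a thickened convex hull in a cover of
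a domain given by Corollary D. We first estimate the boundary area of such
a hull.

\section{Convex hulls in negatively curved manifolds}\label{sec:hulls}

Let $X$ be a complete orientable Riemannian $3$-manifold with sectional
curvature at most $-1/8$. A subset is \emph{totally convex} if it contains
every geodesic segment whose endpoints it contains. Equivalently, its
preimage in the universal cover is convex. Let $N$ be the smallest closed
totally convex set containing a given closed geodesic $\gamma$. In this
section we assume that $N$ is compact.

Let $d$ be the distance to $N$. In the universal cover, the distance to a
closed convex set is convex and the nearest point projection is
$1$-Lipschitz \cite[II.2.4, II.2.5]{BH}. So on $X-N$ the function $d$ is
convex and $C^1$, with locally Lipschitz unit gradient, and its gradient
lines are geodesic rays leaving $N$. For $s>0$, the set $N_s=\{d\le s\}$ is
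a compact $C^1$ manifold onto which $X$ deformation retracts. Hence
$\chi(\partial N_s)=2\chi(X)$.

By Rademacher's theorem, $d$ is twice differentiable almost everywhere in
$X-N$. At such a point $\Hess d$ annihilates $\nabla d$, and has eigenvalues
$0\le\lambda_1\le\lambda_2$ on $\nabla d^\perp$.

\begin{lem}\label{lem:cap}
Let $x\in N$, and let $f$ be a function near $x$ that has a second order
Taylor expansion at $x$ with positive definite Hessian. Then $f|_N$ does not
have a local maximum at $x$.
\end{lem}

\begin{proof}
Suppose it does. In normal coordinates $z$ at $x$, let $\varphi$ be the
quadratic Taylor polynomial of $f-f(x)$ minus a small multiple of $|z|^2$.
On a small closed ball $D$ about $x$, the smooth function $\varphi$ is
strictly convex, and it is negative on $N\cap D-\{x\}$. Choose $\delta>0$
with $\varphi<-\delta$ on $N\cap\partial D$. Then
$Q=\{z\in N\cap D:\varphi(z)>-\delta\}$ is open in $N$ and contains $x$.

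Consider either $\gamma$ or a geodesic segment with endpoints in $N-Q$. It
lies in $N$. If it met $Q$, then $\varphi$ would have an interior local
maximum along it, contrary to strict convexity. So $N-Q$ is closed, totally
convex and contains $\gamma$. This contradicts the minimality of $N$.
\end{proof}

\begin{lem}\label{lem:flat}
There is a constant $c$, depending on $X$ and $N$, such that
$\lambda_1\le c\,d$ almost everywhere in $\{0<d\le1\}$.
\end{lem}

\begin{proof}
Let $d$ be twice differentiable at $y$, with $d(y)=s\in(0,1]$. Write
$y=\exp_x(se)$ with $x\in N$ and $|e|=1$. Extend $e$ to a unit vector field
near $x$ by radial parallel transport, and put
\[
\psi(z)=\exp_z(s\,e(z)),\qquad f=d\circ\psi .
\]
Then $f\le s$ on $N$ near $x$, and $f(x)=s$.

For $w\in T_xX$ we have $d\psi(w)=J(s)$, where $J$ is the Jacobi field along
$t\mapsto\exp_x(te)$ with $J(0)=w$ and $J'(0)=0$. Thus
$\langle J(s),\nabla d\rangle=\langle w,e\rangle$, which means that
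$\nabla f(x)=e$. As the curvature is negative, $|J(s)|\ge|w|$. The second
covariant derivative $\nabla d\psi$ at $x$ depends smoothly on $(x,e,s)$ and
vanishes when $s=0$. Since $N$ is compact, its norm is at most $cs$ for a
uniform $c$. So for $w\perp e$,
\[
\Hess f(w,w)=\Hess d\bigl(J(s),J(s)\bigr)
+\langle\nabla d,\nabla d\psi(w,w)\rangle\ge(\lambda_1-cs)|w|^2 .
\]
If $\lambda_1>cs$, then $\Hess f$ is positive definite on the kernel of
$df_x$. Then $\exp(kf)$ has positive definite Hessian at $x$ for large $k$,
contrary to Lemma~\ref{lem:cap}.
\end{proof}

\begin{prop}\label{prop:hull}
For all small $s>0$ we have $\Area(\partial N_s)\le32\pi|\chi(X)|+1$.
\end{prop}

\begin{proof}
Put $a(s)=\Area(\partial N_s)$. The divergence theorem gives
\[
a(s')-a(s)=\int_{\{s<d<s'\}}(\lambda_1+\lambda_2)\ge0\qquad(s<s').
\]
So $a(s)$ decreases to a finite limit as $s\to0$, and $a(2s)-a(s)\to0$.

Let $T=\{s<d<2s\}$. We claim that
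\begin{equation}\label{eq:GB}
\int_T\bigl(\sec(\nabla d^\perp)+\lambda_1\lambda_2\bigr)=4\pi s\,\chi(X).
\end{equation}
Mollify $d$ near $\{s/2\le d\le3s\}$. This gives smooth functions $d_k$ that
converge to $d$ in $C^1$, with uniformly bounded Hessians that converge
almost everywhere. For large $k$ and $t\in[s,2s]$, the surface $\{d_k=t\}$
crosses each gradient line of $d$ exactly once, so it is homeomorphic to
$\partial N_s$. The coarea formula, the Gauss equation and the Gauss--Bonnet
theorem give
\[
\int_{\{s<d_k<2s\}}\Bigl(\sec(\nabla d_k^\perp)
+\frac{\det(\Hess d_k|_{\nabla d_k^\perp})}{|\nabla d_k|^2}\Bigr)|\nabla d_k|
=2\pi s\,\chi(\partial N_s).
\]
Dominated convergence now yields \eqref{eq:GB}.

Let $s\le1/2$. By Lemma~\ref{lem:flat},
$\lambda_1\lambda_2\le2cs(\lambda_1+\lambda_2)$ almost everywhere on $T$.
Therefore
\[
\tfrac18s\,a(s)\le\tfrac18\Vol(T)
\le4\pi s|\chi(X)|+2cs\bigl(a(2s)-a(s)\bigr).
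\]
Divide by $s$ and let $s\to0$.
\end{proof}

\section{The proof of Theorem \ref{thm:area}}

We use the following result of Bowditch \cite[Proposition 2.5.4]{BowGF},
which builds on work of Anderson \cite{Anderson}. \emph{In a complete simply
connected manifold whose curvature lies between two negative constants, the
closed convex hull of a closed quasiconvex set lies in a bounded
neighborhood of that set.}

Let $K$ be a compact subset of the interior of $\CC(M)$, and let
$q:\hyps\to M$ be the projection. Fix a closed geodesic $\gamma$ in $M$ and
a point $x_0\in\gamma$. The closed convex hull of the orbit $q^{-1}(x_0)$
contains the convex hull of the limit set. So by compactness $K\subset q(P)$,
where $P$ is the convex hull of finitely many points of $q^{-1}(x_0)$.

\subsection{The cover}
Put $K_1=q(P)\cup\gamma$. Let $K_2$ be the union of $C$ and the track of
$K_1$ under a deformation retraction of $M$ onto $C$. Apply Corollary D to
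$K_2$, obtaining $W$ and $g'$. Let $\Gamma_0$ be the image of $\pi_1(C)$ in
$\pi_1(W)$. The map $\pi_1(W)\to\pi_1(M)$ restricts to an isomorphism on
$\Gamma_0$, so $\Gamma_0$ is a retract of $\pi_1(W)$.

Let $p:X\to W^o$ be the cover corresponding to $\Gamma_0$, with the lift of
$g'$ as its metric. Both $X$ and $C$ are aspherical with fundamental group
$\Gamma_0$, so $\chi(X)=\chi(C)$. The inclusion $K_1\to W^o$ is homotopic to
a map into $C$, so it has a lift $\sigma:K_1\to X$. Since $g'=g$ near $K_1$,
the curve $\sigma(\gamma)$ is a closed geodesic. Let $N$ be the smallest
closed totally convex subset of $X$ containing it.

\subsection{The hull is compact}
The group $\pi_1(W)$ acts cocompactly on the universal cover of $W$. So its
orbit maps are quasi-isometric embeddings for the length metric of $g$. They
remain so for $g'$: the lower bound persists because $g'\ge g$, and orbit
maps are always Lipschitz. A retract of a finitely generated group is
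undistorted. Hence $\Gamma_0$ also embeds quasi-isometrically in the
universal cover $\tilde X$, and its orbits are quasiconvex by the Morse
lemma \cite[III.H.1.7]{BH}.

The preimage of $\sigma(\gamma)$ in $\tilde X$ is at finite Hausdorff
distance from such an orbit, so it too is quasiconvex. Its closed convex hull
is the preimage of $N$. By the result quoted above, $N$ is compact.

\subsection{The projection}
The map $\sigma\circ q:P\to X$ takes geodesic segments to geodesic segments,
and takes every vertex of $P$ to $\sigma(x_0)\in N$. So the preimage of $N$
in $P$ is convex and contains the vertices, and it is therefore all of $P$.
Thus $K\subset q(P)\subset p(N)$.

By Proposition~\ref{prop:hull}, we can choose $s$ with
$\Area(\partial N_s)\le A$. Put $Z=p(N_s)$, a compact set containing $K$. As
a map to $(M,g)$, $p$ is open and $1$-Lipschitz. So the frontier of $Z$ lies
in $p(\partial N_s)$, and $\Per(Z)\le A$. \qed

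\part{The proof of tameness}

\section{Outline of the proofs}

Let $\Gamma$ be finitely generated. After a reduction to the case of an end
$E$ that lies inside the convex core, the argument has three steps.

\begin{description}
\item[Step 1] The sets of Theorem~\ref{thm:area} serve as competitors for a
second family of bubbles. These give embedded surfaces exiting $E$, with
bounded genus and $|H|\le1$.
\item[Step 2] One such surface cuts off a neighborhood $V$ of $E$, which
Lemma~\ref{lem:collar} makes negatively curved. Separating surfaces of least
genus are incompressible in $V$. Those that are compressible in $M$ can be
homotoped within $V$ to a bounded height.
\item[Step 3] A degree argument shows that the regions between surfaces of
least genus, far enough out, are products.
\end{description}

\section{The proof of Theorem A}

\subsection{Cross-sections}

Let $U$ be the closure of a component of $M-C$. By excision,
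$H_*(U,\partial U)=0$. So $\partial U$ is connected and $U$ is noncompact.
Every $1$-cycle and every $2$-cycle in $U$ is homologous into $\partial U$.
It follows that every closed connected surface in $U^o$ separates $U$, and
hence is orientable. It also follows that no closed surface separates two
ends of $U$, so $U$ has just one end. Thus the ends of $M$ correspond to the
components of $\partial C$. Take $U$ to be the one containing $E$, so that
$\partial U=\partial_EC$.

A \emph{cross-section} is a smooth closed connected surface $F\subset U^o$
that separates $\partial U$ from $E$. We write $F^+$ for the closure of its
unbounded side. We will use two elementary facts.
\begin{itemize}
\item If a closed surface in $U^o$ meets a transverse proper ray from
$\partial U$ an odd number of times, then one of its components is a
cross-section.
\item If a cross-section $F$ misses a connected compact set containing
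$\partial U$, then so does $F^+$. Hence, as $F$ exits $E$, so does $F^+$.
\end{itemize}

It is enough to find a cross-section $F$ with $F^+\cong F\times[0,\infty)$.
Indeed, $U$ then deformation retracts onto the compact manifold
$R=\overline{U-F^+}$, so that
\[
\chi(\partial U)+\chi(F)=2\chi(R)=2\chi(U)=2\chi(\partial U).
\]
Thus $F$ has the genus of $\partial_EC$, and the surfaces $F\times\{j\}$
satisfy Theorem A.

If $\Gamma$ is elementary, then $M$ is $\bR^3$ or an open solid torus, and
such an $F$ exists. Assume that $\Gamma$ is nonelementary. Then no
cross-section is a sphere, since it would bound a ball containing $C$.

Let $\CC_1$ be the closed $1$-neighborhood of $\CC(M)$. The nearest point
retraction identifies $\partial\CC_1$ with the conformal boundary of $M$,
and shows that $M-\CC_1^o\cong\partial\CC_1\times[0,\infty)$ \cite{EM}.
Ahlfors' finiteness theorem \cite{Ahlfors} says that \emph{the conformal
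boundary of a finitely generated nonelementary torsion-free Kleinian group
without parabolics is compact}. So $\CC_1-\CC(M)^o$ is compact. Hence $E$
has either a product neighborhood, in which case we are done, or a
neighborhood in the interior of $\CC(M)$. We assume the latter from now on.

\subsection{Step 1: surfaces of bounded genus}

\begin{prop}\label{prop:sections}
Every neighborhood of $E$ contains a cross-section $S$ with $|H|\le1$ and
$-\chi(S)\le A$.
\end{prop}

\begin{proof}
Take $t_0>\max_{\partial U}\rho$ so large that $U\cap\{\rho\ge t_0\}$ lies in
the given neighborhood and in the interior of $\CC(M)$. Let $L=L(A)$.
Theorem~\ref{thm:area} gives a compact set $Z$ with $\Per(Z)\le A$ that
contains $U\cap\{t_0\le\rho\le t_0+L+2\}$. Let $t_1=\max_Z\rho$, so that
$t_1\ge t_0+L+2$. Take $h$ to be a smooth nonincreasing function of $\rho$,
with $|\nabla h|\le1$, such that
\[
h=\begin{cases}
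1&\text{where }\rho\le t_0+L,\\
0&\text{where }t_0+L+2\le\rho\le t_1,\\
-1&\text{where }\rho\ge t_1+2.
\end{cases}
\]
Let $\Omega$ be an $h$-bubble in $G=U\cap\{t_0<\rho<t_1+2+L\}$, and let
$\Sigma=G\cap\partial\Omega$. The set $Z\cap G$ contains $G\cap\{h>0\}$ and
misses $\{h<0\}$. So $\cE(\Omega)\le\cE(Z\cap G)$ gives
\[
\Area(\Sigma)+\int_{G-\Omega}\max(h,0)+\int_\Omega\max(-h,0)\le A.
\]

Apply Lemma~\ref{lem:gap} to $G-\overline\Omega$ on the interval
$(t_0,t_0+L)$, and to $\Omega$ on the interval $(t_1+2,t_1+2+L)$. We obtain
$t'<t''$ such that $U\cap\rho^{-1}(t')$ lies in $\Omega$ and
$\rho^{-1}(t'')$ misses $\overline\Omega$. The set
\[
\bigl(U\cap\{\rho\le t'\}\bigr)\cup\bigl(\Omega\cap\{\rho<t''\}\bigr)
\]
is a bounded neighborhood of $\partial U$ in $U$. Its frontier in $U$ is the
closed surface $\Sigma\cap\{t'<\rho<t''\}$. So some component $S$ of this
surface is a cross-section, and $|H|=|h|\le1$ on $S$.

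By \eqref{eq:stable}, $\int_S|\II|^2\le3A$. The Gauss equation and the
Gauss--Bonnet theorem give
\[
-2\pi\chi(S)=\int_S(1-\det\II)\le\int_S\bigl(1+\tfrac12|\II|^2\bigr)
\le\tfrac52A.\qedhere
\]
\end{proof}

\subsection{Step 2: pulling surfaces back}

By Proposition~\ref{prop:sections}, there is a least integer $m\ge1$ such
that every neighborhood of $E$ contains a cross-section of genus $m$. The
same proposition gives a cross-section $S$ with $|H|\le1$, so far out that
$V=S^+$ contains no cross-section of genus less than $m$. Fix a collar of
$\partial V$ and a metric $g'$ on $V^o$ as in Lemma~\ref{lem:collar}. The
universal cover of $V^o$ is $\bR^3$, so $V^o$ is aspherical and irreducible.

Every cross-section $F\subset V^o$ of genus $m$ is $\pi_1$-injective in
$V^o$. Otherwise the loop theorem lets us compress $F$ in $V^o$. The result
is homologous to $F$, so one of its components is a cross-section, and this
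component has genus less than $m$.

\begin{prop}\label{prop:pull}
There is a number $t_*$ with the following property. If $F\subset V^o$ is a
cross-section of genus $m$ that is not $\pi_1$-injective in $M$, then its
inclusion is homotopic in $V^o$ to a map into $\{\rho\le t_*\}$.
\end{prop}

\begin{proof}
We measure lengths and areas with $g'$. Since $g'\ge g$, the function $\rho$
is still $1$-Lipschitz.

By the loop theorem, $F$ contains an essential simple closed curve $\alpha$
that is null-homotopic in $M$. It is essential in $V^o$. Let $\ell$ be the
infimum of the lengths of loops freely homotopic to $\alpha$ in $V^o$. Take
such a loop of length less than $\ell+1$, and let $\alpha^*$ be the geodesic
loop in its based homotopy class. The loop $\alpha^*$ meets the collar.
Otherwise it would be a nonconstant geodesic loop for $g$, and such a loop is
essential in $M$.

\emph{A map of bounded area.} Up to homeomorphism, $F$ has only finitely many
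simple closed curves. So $F$ has a triangulation with at most $n$ triangles
in which $\alpha$ is a union of edges, where $n$ depends only on $m$.
Homotope the inclusion so that $\alpha$ runs once along $\alpha^*$, with the
base point at a vertex. Straighten the other edges, and fill each triangle
with the geodesic cone from a vertex to the opposite side. This gives a map
$f:F\to V^o$ homotopic to the inclusion. Each cone either lies in a geodesic
or is a ruled surface with geodesic sides and Gauss curvature at most
$-1/8$. By the Gauss--Bonnet theorem, $\Area(f)\le8\pi n$.

\emph{A short level.} Fix $t_0$ with $\rho<t_0-1$ on the collar, and put
$t_*=t_0+8\pi n/r+2$. By Sard's theorem and the coarea inequality, there is a
regular value $t\in(t_0,t_*-1)$ of $\rho$ such that $(\rho\circ f)^{-1}(t)$
is a finite union of disjoint circles whose images have total length less
than $r$. By Lemma~\ref{lem:height}, the image of each circle lies in an
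embedded hyperbolic ball of radius $r$ centered on $\rho^{-1}(t)$. This ball
misses the collar, so it lies in $V^o$. Since $f$ is $\pi_1$-injective, each
circle bounds a disk in $F$. As $F$ is not a sphere, any two of these disks
are nested or disjoint. So the complement $F_0$ of their union is connected,
and $\rho\circ f-t$ has constant sign on $F_0$.

\emph{The sign is negative.} Take $x\in\alpha$ with $f(x)$ in the collar, so
that $\rho(f(x))<t-1$. Suppose that $x$ lies in one of the disks, say $D$.
As $\alpha$ is essential, $x$ lies on a subarc of $\alpha$ in $D$ with both
endpoints on $\partial D$. The image of this subarc has length greater than
$2$. Replace the subarc by an arc of $\partial D$, whose image has length
less than $r\le1$. We obtain a loop freely homotopic to $\alpha^*$ of length
less than $\ell$, which is impossible. So $x\in F_0$, and $\rho\circ f<t$ on
$F_0$.

Finally, redefine $f$ on each maximal disk so that the disk maps into the
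ball containing the image of its boundary. The new map has image in
$\{\rho\le t_*\}$, and it is homotopic to $f$ because $\pi_2(V^o)=0$.
\end{proof}

\subsection{Step 3: product regions}

The finite index theorem \cite[Theorem 10.5]{Hempel} gives the following.
\emph{Let $R$ be a compact, connected, orientable, irreducible $3$-manifold
with two boundary components. If one of them has positive genus and its
fundamental group injects onto a finite index subgroup of $\pi_1(R)$, then
$R$ is a product.} We use it to prove a variant of Waldhausen's criterion
for parallel surfaces \cite{Waldhausen}.

\begin{lem}\label{lem:product}
Let $Y$ be $M$ or $V^o$. Let $F_1,F_2\subset V^o$ be cross-sections that are
$\pi_1$-injective in $Y$, with $F_2$ in the interior of $F_1^+$. Suppose that
the inclusion of $F_2$ is homotopic in $Y$ to a map that misses $F_1^+$. Then
the compact region $R$ between $F_1$ and $F_2$ is a product.
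\end{lem}

\begin{proof}
Both boundary components of $R$ are $\pi_1$-injective in $Y$, so $\pi_1(R)$
injects into $\pi_1(Y)$. They also have positive genus, so neither lies in a
ball in $Y$. As $Y$ is irreducible, so is $R$.

Let $\hat Y\to Y$ be the cover corresponding to $\pi_1(F_2)$. Lift the
homotopy to $\Phi:F_2\times[0,1]\to\hat Y$, where $\Phi_0$ is an embedding
onto a lift $\hat F$ of $F_2$. Let $\hat R$ and $\hat P$ be the components of
the preimages of $R$ and $F_2^+$ that contain $\hat F$. Both miss the image
of $\Phi_1$. So the mod $2$ degree of $\Phi$ is constant on the interior of
each, and it changes across $\hat F$.

The degree is $0$ on the interior of $\hat P$, because $\hat P$ is closed and
noncompact. So it is $1$ on the interior of $\hat R$. Thus $\hat R$ lies in
the image of $\Phi$ and is compact. Since $\pi_1(R)$ injects into $\pi_1(Y)$,
the cover $\hat R\to R$ is the one corresponding to $\pi_1(F_2)$. This
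subgroup therefore has finite index in $\pi_1(R)$, and $R$ is a product.
\end{proof}

Choose cross-sections $F_1,F_2,\dots\subset V^o$ of genus $m$ that exit $E$,
with $F_{j+1}$ in the interior of $F_j^+$ and $F_1^+\subset\{\rho>t_*\}$.
After passing to a subsequence, we are in one of two cases.
\begin{itemize}
\item Every $F_j$ is $\pi_1$-injective in $M$. Take $Y=M$. Each $F_j$ is
homotopic in $Y$ into $C$.
\item No $F_j$ is $\pi_1$-injective in $M$. Take $Y=V^o$. Each $F_j$ is
$\pi_1$-injective in $Y$, and by Proposition~\ref{prop:pull} it is homotopic
in $Y$ into $\{\rho\le t_*\}$.
\end{itemize}
In both cases $F_{j+1}$ is homotopic in $Y$ to a map that misses $F_j^+$. By
Lemma~\ref{lem:product}, the region between $F_j$ and $F_{j+1}$ is a product
for every $j$. Hence $F_1^+\cong F_1\times[0,\infty)$, and Theorem A
follows. \qed

\section{The proof of Theorem B}

The manifold $M$ has finitely many ends, one for each component of
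$\partial C$. By Theorem A, they have disjoint closed neighborhoods of the
form $F\times[0,\infty)$ with $F$ a closed surface. The complement of these
neighborhoods has compact closure. Adding $F\times\{\infty\}$ to each
neighborhood gives a compact $3$-manifold whose interior is $M$. \qed

\begin{thebibliography}{99}

\bibitem{Agol} I. Agol, \emph{Tameness of hyperbolic $3$-manifolds},
arXiv:math/0405568.

\bibitem{Ahlfors} L. V. Ahlfors, \emph{Finitely generated Kleinian groups},
Amer. J. Math. 86 (1964), 413--429; correction, 87 (1965), 759.

\bibitem{ABB} S. B. Alexander, I. D. Berg and R. L. Bishop, \emph{Geometric
curvature bounds in Riemannian manifolds with boundary}, Trans. Amer. Math.
Soc. 339 (1993), 703--716.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded
variation and free discontinuity problems}, Oxford Univ. Press, 2000.

\bibitem{Anderson} M. T. Anderson, \emph{The Dirichlet problem at infinity for
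manifolds of negative curvature}, J. Differential Geom. 18 (1983), 701--721.

\bibitem{Bonahon} F. Bonahon, \emph{Bouts des vari\'et\'es hyperboliques de
dimension $3$}, Ann. of Math. 124 (1986), 71--158.

\bibitem{BowGF} B. H. Bowditch, \emph{Geometrical finiteness with variable
negative curvature}, Duke Math. J. 77 (1995), 229--274.

\bibitem{BowNotes} B. H. Bowditch, \emph{Notes on tameness}, Enseign. Math. 56
(2010), 229--285.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of
non-positive curvature}, Springer, 1999.

\bibitem{BT} M. G. Brin and T. L. Thickstun, \emph{Open, irreducible
$3$-manifolds which are end $1$-movable}, Topology 26 (1987), 211--233.

\bibitem{CG} D. Calegari and D. Gabai, \emph{Shrinkwrapping and the taming of
hyperbolic $3$-manifolds}, J. Amer. Math. Soc. 19 (2006), 385--446.

\bibitem{Canary} R. D. Canary, \emph{Ends of hyperbolic $3$-manifolds},
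J. Amer. Math. Soc. 6 (1993), 1--35.

\bibitem{Choi} S. Choi, \emph{The PL-methods for hyperbolic $3$-manifolds to
prove tameness}, arXiv:math/0602520.

\bibitem{EM} D. B. A. Epstein and A. Marden, \emph{Convex hulls in hyperbolic
space, a theorem of Sullivan, and measured pleated surfaces}, London Math.
Soc. Lecture Note Ser. 111, Cambridge Univ. Press, 1987, 113--253.

\bibitem{Gromov} M. Gromov, \emph{Positive curvature, macroscopic dimension,
spectral gaps and higher signatures}, Functional analysis on the eve of the
21st century, Vol. II, Progr. Math. 132, Birkh\"auser, 1996, 1--213.

\bibitem{Hempel} J. Hempel, \emph{$3$-manifolds}, Ann. of Math. Studies 86,
Princeton Univ. Press, 1976.

\bibitem{Kleiner} B. Kleiner, \emph{An isoperimetric comparison theorem},
Invent. Math. 108 (1992), 37--47.

\bibitem{Marden} A. Marden, \emph{The geometry of finitely generated Kleinian
groups}, Ann. of Math. 99 (1974), 383--462.

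\bibitem{Morgan} F. Morgan, \emph{Regularity of isoperimetric hypersurfaces in
Riemannian manifolds}, Trans. Amer. Math. Soc. 355 (2003), 5041--5052.

\bibitem{Myers} R. Myers, \emph{End reductions, fundamental groups, and
covering spaces of irreducible open $3$-manifolds}, Geom. Topol. 9 (2005),
971--990.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Existence of incompressible minimal
surfaces and the topology of three dimensional manifolds with non-negative
scalar curvature}, Ann. of Math. 110 (1979), 127--142.

\bibitem{Scott} G. P. Scott, \emph{Compact submanifolds of $3$-manifolds},
J. London Math. Soc. (2) 7 (1973), 246--250.

\bibitem{Simon} L. Simon, \emph{Lectures on geometric measure theory}, Proc.
Centre Math. Anal. 3, Australian National University, 1983.

\bibitem{Soma} T. Soma, \emph{Existence of ruled wrappings in hyperbolic
$3$-manifolds}, Geom. Topol. 10 (2006), 1173--1184.

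\bibitem{Souto} J. Souto, \emph{A note on the tameness of hyperbolic
$3$-manifolds}, Topology 44 (2005), 459--474.

\bibitem{Waldhausen} F. Waldhausen, \emph{On irreducible $3$-manifolds which
are sufficiently large}, Ann. of Math. 87 (1968), 56--88.

\bibitem{ZZ} X. Zhou and J. J. Zhu, \emph{Existence of hypersurfaces with
prescribed mean curvature I -- generic min-max}, Camb. J. Math. 8 (2020),
311--362; arXiv:1808.03527.

\end{thebibliography}

\end{document}
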